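\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}

\title{An elementary construction of optimal blocking sets\\ and minimal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point set in $\PG(k-1,q)$ is a strong $s$-blocking set if every subspace of codimension $s$ is spanned by the points of the set that it contains. Bishnoi and Tomon used hypergraphs built on expander graphs to construct such sets explicitly with $O_s(q^sk)$ points, which is the optimal order in $q$ and $k$. We give a short, self-contained proof of their theorem, based on a Vandermonde determinant and a greedy choice. A single construction covers all prime powers $q$ and all $k>s$. It has at most $24(s+1)^2q^sk$ points and takes deterministic polynomial time for each fixed $s$.
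\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $k>s\geq 1$ be integers. A set of points in the projective space $\PG(k-1,q)$ is a \emph{strong $s$-blocking set} if every subspace of codimension $s$ is spanned by the points of the set that it contains. For $s=1$, these sets are the geometric counterpart of minimal codes \cite{ABN,TQLZ}. In general they correspond to \emph{$s$-minimal codes}, the linear codes in which distinct $s$-dimensional subcodes have incomparable supports (see \cite{BT}). Every strong $s$-blocking set has at least $(k-s)(q^{s+1}-1)/(q-1)$ points, and a union of random subspaces gives one with $O(sq^sk)$ points \cite{BDGP}. The problem is to come close to these bounds deterministically.

Fancsali and Sziklai \cite{FSz} did so when $q$ is large in terms of $k$. For arbitrary $q$, Alon, Bishnoi, Das and Neri \cite{ABDN} obtained size $O(qk)$ in the case $s=1$, by placing an expander graph on the coordinates of a good code. Bishnoi and Tomon \cite{BT} then obtained size $O_s(q^sk)$ for every $s$. More precisely, they give one construction of size $2^{O(s^2\log s)}q^sk$ for $q$ large in terms of $s$, and another of size $q^{O(s^2)}k$ for the remaining $q$. Both use Ramanujan graphs, asymptotically good codes, and an analysis of tree-like hypergraphs.

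Guo, Raj, Shangguan and Zhang \cite{GRSZ} found a different proof, using towers of function fields and a field reduction. For non-prime $q\geq \mathrm{poly}(s)$ and infinitely many $k$ they reach size $O(s(k-s)q^s)$, and for other $q$ their constant is superpolynomial in $s$. Cohen, Doron and Goldgraber \cite{CDG}, also using function fields, obtained size $O(s^5q^{s+8}k)$ for $q>s+1$. For $s=1$, concatenation of algebraic geometry codes gives sets whose size is linear in $k$, but not in $q$ \cite{BB,Chen}.

\subsection{Our results}

We prove the theorem of Bishnoi and Tomon without expanders, hypergraphs, function fields, or any quoted family of codes. For every prime power $q$ and all $k>s\geq 1$, Theorem~\ref{thm:main} gives a strong $s$-blocking set in $\PG(k-1,q)$ of size at most
\[
24(s+1)^2q^sk.
\]
This implies both bounds of \cite{BT}, and with them the results of that paper on affine blocking sets and $s$-minimal codes.

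The set is computed deterministically in time $(qk)^{O(s^2)}$, which for fixed $s$ is polynomial in its size. This is the sense in which the theorem of \cite{BT} is explicit for general $q$: there, an auxiliary code is found by an exhaustive search in time $k^{O_s(1)}$. Remark~\ref{rmk:fast} shows that for one more factor of $O(s)$ in the size, our search can be made polylogarithmic in $k$. Unlike \cite{GRSZ,CDG}, we do not claim polynomial time when $s$ grows with $k$.

The idea is as follows. It suffices to find $O_s(k)$ linear maps $\F_q^k\to\F_q^{s+1}$ such that every $(s+1)$-dimensional subspace is mapped injectively by one of them. A greedy algorithm finds such maps, but it takes time exponential in the dimension. So we first evaluate polynomials over an extension field of degree $m\approx\log_q k$. This replaces the problem by about $k/m$ copies of the same problem in dimension $O(sm)$. In that dimension the greedy algorithm is fast and returns $O_s(m)$ maps, so the factor $m$ cancels.

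The ingredients are known, and our contribution is the observation that together they prove the theorem. The evaluation step is due to Forbes and Shpilka \cite{FSh} and Guruswami and Kopparty \cite{GK}, and its use over an extension field appears in \cite[Lemma~8]{GK} and \cite[Proposition~8.5]{FG}. As noted in \cite{GRSZ}, this step alone is not enough, because it leaves a target of logarithmic dimension. Finishing with a search follows Forney's method of concatenation \cite{Forney}; an inner object found by search is also used for subspace designs in \cite{GGH}, together with expanders. We prove everything that we use. Section~\ref{sect:background} contains two short lemmas, and Section~\ref{sect:construction} contains the greedy step and the construction.

\section{Background}\label{sect:background}

Throughout, $r=s+1$. For $B\subset\F_q^k$, we write $\tilde B$ for the set of points of $\PG(k-1,q)$ represented by the non-zero vectors of $B$.

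\subsection{Rank dispersers}

We identify an $r\times k$ matrix $A$ with the linear map $x\mapsto Ax$. The following name is taken from \cite{GRSZ}.

\begin{definition}[Lossless rank disperser]
Let $k\geq r$. A family $\mathcal F$ of linear maps $\F_q^k\to\F_q^r$ is a \emph{$(k,r)$-disperser} if for every $r$-dimensional subspace $U$ of $\F_q^k$, some member of $\mathcal F$ is injective on $U$.
\end{definition}

The connection with blocking sets goes back to \cite{FSz}; see also \cite{BDGP}.

\begin{lemma}\label{lemma:blocking}
Let $B\subset\F_q^k$ be the union of the row spaces of the members of a $(k,r)$-disperser. Then $B$ meets every affine subspace of codimension $r$, and $\tilde B$ is a strong $s$-blocking set.
\end{lemma}

\begin{proof}
Let $T$ be a linear subspace of codimension $r$. Choose a member $A$ that is injective on $T^\perp$, and let $R$ be its row space. Then $(R+T)^\perp=\ker A\cap T^\perp=\{0\}$, so $R+T=\F_q^k$. Hence $R$, and therefore $B$, meets every coset of $T$.

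Now let $L$ be a linear subspace of codimension $s$. If $B\cap L$ does not span $L$, then it lies in a hyperplane $T$ of $L$, and $B$ misses the coset $x+T$ for any $x\in L\setminus T$. As $T$ has codimension $r$ in $\F_q^k$, this is a contradiction.
\end{proof}

\subsection{Evaluating polynomials}

For a field $K$, let $K[X]_{<\ell}$ be the space of polynomials over $K$ of degree less than $\ell$. The next lemma is the folded Wronskian argument of \cite{FSh,GK}.

\begin{lemma}\label{lemma:evaluation}
Let $K$ be a finite field with $|K|>r\ell$, and let $\gamma$ generate $K^*$. For every non-zero $K$-subspace $V$ of $K[X]_{<\ell}$ of dimension at most $r$, there is an integer $0\leq j<r\ell$ such that the map
\[
f\mapsto\bigl(f(\gamma^j),f(\gamma^{j+1}),\dots,f(\gamma^{j+r-1})\bigr)
\]
is injective on $V$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $V$ has a basis of monic polynomials $f_1,\dots,f_t$ with distinct degrees $d_1,\dots,d_t<\ell$. The polynomial
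\[
\Delta(X)=\det\bigl(f_b(\gamma^{a-1}X)\bigr)_{1\leq a,b\leq t}
\]
has degree at most $d=d_1+\dots+d_t<r\ell$. Its coefficient of $X^d$ is $\det(\gamma^{(a-1)d_b})_{a,b}$, the Vandermonde determinant of the distinct elements $\gamma^{d_1},\dots,\gamma^{d_t}$. Thus $\Delta\neq0$, and one of the $r\ell$ distinct elements $\gamma^j$ with $0\leq j<r\ell$ is not a root of $\Delta$. For this $j$ the matrix $(f_b(\gamma^{j+a-1}))_{a,b}$ is invertible, so no non-zero $f\in V$ vanishes at all of $\gamma^j,\dots,\gamma^{j+t-1}$.
\end{proof}

\section{Constructions of strong blocking sets}\label{sect:construction}

\subsection{Small dimensions}

We begin with a greedy version of the random construction in \cite{BDGP}.

\begin{lemma}\label{lemma:greedy}
For every $n\geq r$, an $(n,r)$-disperser with at most $3rn$ members can be computed deterministically in time $q^{O(rn)}$.
\end{lemma}

\begin{proof}
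A uniformly random $r\times n$ matrix sends a basis of a given $r$-dimensional subspace to $r$ independent, uniformly random vectors of $\F_q^r$. It is therefore injective on that subspace with probability
\[
\prod_{i=1}^r(1-q^{-i})\geq\Bigl(1-\frac1q\Bigr)\Bigl(1-\sum_{i\geq2}q^{-i}\Bigr)=1-\frac1q-\frac1{q^2}\geq 1-\frac{3}{2q}\geq 1-q^{-1/3}.
\]
List all $r$-dimensional subspaces of $\F_q^n$; there are fewer than $q^{rn}$. Repeatedly select the first matrix that is injective on the largest number of subspaces in the list, and delete those subspaces. By averaging, each step leaves at most a $q^{-1/3}$ fraction of the list, so the list is empty after at most $3rn$ steps. Each step tests $q^{rn}$ matrices against fewer than $q^{rn}$ subspaces.
\end{proof}

\subsection{Optimal constructions in all dimensions}

Let $q$ be any prime power and let $k>s\geq1$.

\medskip

\noindent
\textbf{Construction.} Let $m$ be the least positive integer with $q^m>rk$, and put $\ell=\lceil k/m\rceil$ and $n=2rm$. Let $K=\F_{q^m}$, and let $\gamma$ generate $K^*$. Using a basis of $K$ over $\F_q$, identify $K^{2r}$ with $\F_q^n$, and regard $\F_q^k$ as an $\F_q$-subspace of $K[X]_{<\ell}\cong\F_q^{m\ell}$ by padding with zeros.
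\begin{itemize}
\item For $0\leq i<\ell$, define the $\F_q$-linear map $\pi_i:\F_q^k\to\F_q^n$ by
\[
\pi_i(f)=\bigl(f(\gamma^{ir}),f(\gamma^{ir+1}),\dots,f(\gamma^{ir+2r-1})\bigr).
\]
\item Let $\mathcal G$ be the $(n,r)$-disperser given by Lemma~\ref{lemma:greedy}.
\item Let $\mathcal F=\{A\pi_i : A\in\mathcal G,\ 0\leq i<\ell\}$, a family of $r\times k$ matrices over $\F_q$.
\item Let $B$ be the union of the row spaces of the members of $\mathcal F$.
\end{itemize}

\begin{theorem}\label{thm:main}
The family $\mathcal F$ is a $(k,r)$-disperser with at most $12r^2k$ members, and $\tilde B$ is a strong $s$-blocking set in $\PG(k-1,q)$ with at most $24(s+1)^2q^sk$ points. Both can be computed deterministically in time $(qk)^{O(s^2)}$.
\end{theorem}

\begin{proof}
Since $q^{k+1}>k^2\geq rk$, we have $m\leq k+1$, and so $m\ell\leq k+m-1\leq2k$. Hence
\[
|\mathcal F|\leq \ell\cdot 3rn=6r^2m\ell\leq12r^2k.
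\]
Each row space contributes at most $(q^r-1)/(q-1)\leq2q^s$ points, which gives the bound on $|\tilde B|$.

Let $U$ be an $r$-dimensional subspace of $\F_q^k$, and let $V$ be its $K$-span in $K[X]_{<\ell}$. Then $1\leq\dim_KV\leq r$ and $|K|>rk\geq r\ell$, so Lemma~\ref{lemma:evaluation} applies to $V$ and gives an integer $0\leq j<r\ell$. Put $i=\lfloor j/r\rfloor$. The evaluation points of $\pi_i$ include $\gamma^j,\dots,\gamma^{j+r-1}$, so $\pi_i$ is injective on $U\subset V$. Thus $\pi_i(U)$ is an $r$-dimensional subspace of $\F_q^n$, and some $A\in\mathcal G$ is injective on it. Then $A\pi_i$ is injective on $U$. This shows that $\mathcal F$ is a $(k,r)$-disperser, and $\tilde B$ is a strong $s$-blocking set by Lemma~\ref{lemma:blocking}.

Finally, $q^m\leq qrk\leq qk^2$ by the minimality of $m$. So an irreducible polynomial defining $K$ and the generator $\gamma$ can be found by trial, and the maps $\pi_i$ written down, in time $(qk)^{O(1)}$. Computing $\mathcal G$ takes time $q^{O(rn)}=(q^m)^{O(r^2)}=(qk)^{O(s^2)}$. This bound also covers forming $\mathcal F$ and listing $\tilde B$.
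\end{proof}

This completes the proof of the main result. We close with two remarks.

\begin{rmk}[Affine blocking sets and minimal codes]
By Lemma~\ref{lemma:blocking}, the set $B$, which has at most $12r^2q^{s+1}k$ elements, meets every affine subspace of $\F_q^k$ of codimension $s+1$.

Next, let $G$ be a matrix whose columns represent the points of $\tilde B$. As $B$ spans $\F_q^k$, the matrix $G$ generates a code of dimension $k$ and length at most $24r^2q^sk$. Its $s$-dimensional subcodes are the spaces $YG=\{yG:y\in Y\}$ with $\dim Y=s$, and the support of $YG$ corresponds to the columns outside $Y^\perp$. If the support of $YG$ is contained in that of $ZG$, where $\dim Z=s$, then $B\cap Z^\perp\subset Y^\perp$. Taking spans gives $Z^\perp\subset Y^\perp$, so $Y=Z$. Hence the code is $s$-minimal.
\end{rmk}

\begin{rmk}[A shorter search]\label{rmk:fast}
Any $(n,r)$-disperser can serve as $\mathcal G$, and $n=O(r\log k)$. We may therefore concatenate twice, a standard device in coding theory (see, for example, \cite{KRSW}). If $q>rn$, then Lemma~\ref{lemma:evaluation}, applied to $\F_q[X]_{<n}$, gives an $(n,r)$-disperser with at most $rn$ members and no greedy step. If $q\leq rn$, then Theorem~\ref{thm:main} in dimension $n$ gives one with at most $12r^2n$ members, in time $(qn)^{O(r^2)}=(r\log k)^{O(r^2)}$. In both cases the resulting family $\mathcal F$ has at most $12r^2n\ell\leq48r^3k$ members, so $|\tilde B|\leq96r^3q^sk$, and $\mathcal F$ is computed in time
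\[
(qk)^{O(1)}+(r\log k)^{O(r^2)}\leq (qk)^{O(1)}+2^{O(r^2\log r)}k.
\]
The inequality follows from $(\ln k)^a\leq a!\,k$ for positive integers $a$. In this version, the exponents of $q$ and $k$ in the time needed to compute $\mathcal F$ do not depend on $s$.
\end{rmk}

\end{document}
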